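\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[usenames,dvipsnames]{xcolor}
\usepackage[colorlinks,citecolor=blue,linkcolor=BrickRed]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\disc}{\mathsf{disc}}

\title{A Short Proof of the Bansal-Jiang Bound for the Beck-Fiala Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bansal and Jiang \cite{BJ25} showed that if each column of $A \in \{0,\pm1\}^{m\times n}$ has at most $k$ non-zeros and $k \geq \log^5 n$, then a coloring with discrepancy $O(\sqrt{k \log\log n})$ can be found in polynomial time. Stronger results have appeared since. The simplest route to their theorem that we know of is the coupled Metropolis walk of Altschuler and Tikhomirov \cite{AT26}, which builds on work of Aden-Ali \cite{Ade26}.

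\smallskip

We give a simpler, self-contained proof in the same framework. It rests on an exact identity for the hyperbolic cosine, Markov's inequality, and a coupling given by a table with four rows. It needs only $k \geq \log n \cdot \log\log n$.
\end{abstract}

\tableofcontents

\section{Introduction}

A family of $m$ subsets of an $n$-element universe can be recorded as a matrix $A$ whose rows are the indicator vectors of the sets. A {\em coloring} is a vector $x \in \{\pm1\}^n$, and the entries of $Ax$ measure how unevenly it divides each set. The {\em discrepancy} of $A$ is
\[
\disc(A) := \min_{x \in \{\pm 1\}^n} \|Ax\|_\infty ,
\]
and the same definition is used when $A$ also has negative entries.

\medskip
\noindent {\bf The Beck-Fiala Conjecture.}
Suppose that no column of $A \in \{0,\pm1\}^{m \times n}$ has more than $k$ non-zeros. Beck and Fiala \cite{BF81} proved a bound of $O(k)$ and conjectured $O(\sqrt k)$. Banaszczyk \cite{Ban98} obtained $O(\sqrt{k\log n})$, which was made algorithmic in \cite{BDG19}. Bansal and Jiang \cite{BJ25} then replaced $\log n$ by $\log\log n$ for $k \ge \log^5 n$, with a randomized polynomial time algorithm. Theirs is the theorem that we reprove.

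\medskip
\noindent {\bf Offline Methods.}
The algorithm of \cite{BJ25} moves a fractional coloring in tiny random steps, each obtained from a semidefinite program. Its analysis combines a moving barrier, the blocking of singular vectors, and supermartingale inequalities. The same authors refined this approach to reach $O(\sqrt k)$ for $k \geq \log^2 n$ \cite{BJ26}. In 2026, Guo, Fang and Lu \cite{GFL26a} proved the more general Koml\'os conjecture, and Karingula and Lovett \cite{KL26} found an elementary proof. These two proofs give existence only. A polynomial time algorithm, which steers a fractional coloring under a spectral constraint, was given in \cite{GFL26b}; see \cite{Ban26} for an exposition.

\medskip
\noindent {\bf Online Methods.}
A second line of work colors the columns one at a time, using a random walk that preserves a fixed distribution. Liu, Sah and Sawhney \cite{LSS22} did this with a Gaussian, and Smirnov and Vershynin \cite{SV26} with a walk confined to a convex body. Such walks sometimes stand still and leave a column uncolored. Aden-Ali \cite{Ade26} overcame this by coupling three Gaussian Metropolis walks so that their steps always add up to $\pm1$. Altschuler and Tikhomirov \cite{AT26} applied his coupling to a compactly supported product distribution, and obtained $O_\eta(\sqrt k)$ for $k \geq C_\eta \log n\, (\log\log n)^{2+\eta}$ and any fixed $\eta>0$. This is the work closest to ours.

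\subsection{Our Result and Approach}

We prove the theorem of \cite{BJ25} in the following form. All logarithms are natural.

\begin{theorem}[Bound for Beck-Fiala]\label{thm:main}
Let $n \geq 3$, and suppose that no column of $A \in \{0,\pm1\}^{m\times n}$ has more than $k$ non-zeros. A randomized polynomial time algorithm finds, with probability at least $1-1/n$, a coloring $x\in\{\pm1\}^n$ with
\[
\|Ax\|_\infty = O\big(\sqrt{k\log\log n} + \sqrt{\log n}\,\log\log n\big).
\]
In particular, $\disc(A) \leq \|Ax\|_\infty = O(\sqrt{k\log\log n})$ whenever $k \geq \log n \cdot \log\log n$, and hence whenever $k \geq \log^5 n$.
\end{theorem}

The contribution is the proof, which uses no outside results. The bound itself is weaker than those of \cite{GFL26b} and, for $k \ge \log^5 n$, of \cite{BJ26,AT26}.

\medskip
\noindent {\bf Our Approach in a Nutshell.}
We keep the framework of \cite{Ade26,AT26}: three Metropolis walks with a common product stationary distribution, which can be coupled as long as the potential has a small second difference along the current column. The proof in \cite{AT26} has two technical parts, and we replace both.

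\begin{enumerate}
\item {\bf The potential.} Altschuler and Tikhomirov use the potential $\exp((1-y^2)^{-2/\eta})$ on $(-1,1)$. This calls for derivative estimates, control of a Taylor remainder near the boundary, and a truncation argument for a sum of variables whose tails are heavier than exponential. They point out that one would ideally like the second derivative to be at most a constant times the potential, and that this is incompatible with a potential that blows up at the boundary. We give up compact support and use a scaled-down hyperbolic cosine. Its second difference is {\em equal} to a multiple of itself, so all three steps disappear and a single exponential moment suffices.

\item {\bf The coupling.} Aden-Ali's coupling, which \cite{AT26} imports, first finds a point in an auxiliary polytope that depends on all three walks, and then applies systematic sampling. We give an explicit rule whose marginals are checked in one line. It is defined in every state, so the algorithm needs no fallback case. Moreover, each walk is a Markov chain in its own right whatever the other two do, so the analysis concerns only one walk.
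\end{enumerate}

\subsection{Roadmap}
Section~\ref{sec:overview} explains informally where the bound comes from. The full proof is in Section~\ref{sec:proof} and does not depend on the overview.

\subsection{Further Related Works}

\noindent {\bf Potentials and Walks.} The hyperbolic cosine has been used in vector balancing since Spencer \cite{Spe77}, typically as a quantity to be minimized greedily. Here we sample from its Gibbs distribution, using the rule of Metropolis et al.~\cite{MRR53}. For earlier results on online balancing against an oblivious adversary, see \cite{ALS21,KRR24}.

\medskip
\noindent {\bf The Koml\'os Problem.} Faster algorithms with better constants appear in \cite{Li26,AS26}. Hollom \cite{Hol26} surveys the recent developments.

\section{Overview of Ideas}
\label{sec:overview}

Let $v_1,\ldots,v_n$ be the columns of $A$.

\medskip
\noindent {\bf Stationary Walks.}
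Fix a distribution $\mu \propto e^{-\Phi}$ on $\Z^m$, and start a walker at a sample from $\mu$. In round $j$, let it move by $v_j$, $-v_j$ or $0$ in a way that preserves $\mu$. Its total displacement is a difference of two samples from $\mu$, so it does not grow with the number of rounds. To obtain a full coloring, we run three walkers and arrange that their steps in each round add up to $\pm v_j$. This is possible if each walker moves with probability at least $1/3$. That in turn holds if the second difference of $\Phi$ along $v_j$ is at most $\log 4$.

\medskip
\noindent {\bf Where the Bound Comes From.}
We take $\Phi(w) = \sum_i V(w(i))$ with $V(z) = 2e^{-L}\cosh(z/R)$. Each coordinate of a sample from $\mu$ is then nearly uniform on $[-RL,RL]$, with doubly exponential tails outside. Two requirements determine $R$ and $L$.

First, the second difference along $v_j$ is about $R^{-2}\sum_i V(w(i))$, where the sum is over the at most $k$ rows that meet column $j$. The function $V$ is tiny on $[-RL,RL]$, except within distance $O(R)$ of the two ends, so its mean is $O(1/L)$. Thus $R^2 \approx k/L$ is enough.

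Second, a coordinate exceeds $2RL$ with probability about $\exp(-e^L)$. So $L \approx \log\log n$ is enough for a union bound over all rows and rounds.

The resulting discrepancy is $O(RL) = O(\sqrt{k\log\log n})$. The factor $e^{-L}$ in $V$ matters: without it we would need $R \approx \sqrt k$, and would only get $O(\sqrt k \log\log n)$.

\section{Proof of Our Result}
\label{sec:proof}

If $k \geq n^2$, then every coloring has discrepancy at most $n \leq \sqrt k$. So we assume that $k<n^2$ and, after deleting the zero rows, that $m \leq nk \leq n^3$. We write $v_j$ for column $j$ of $A$, and $\mathcal{C}_j \subseteq [m]$ for its support.

\subsection{The Hyperbolic Cosine Potential}

Fix the integers
\begin{equation}\label{eq:params}
L := \big\lceil \log(30\log n) \big\rceil \geq 4
\qquad\text{and}\qquad
R := \Big\lceil 7\sqrt{k/L+\log n}\,\Big\rceil .
\end{equation}
For $z \in \Z$ and $w \in \Z^m$, define
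\[
V(z) := e^{z/R-L}+e^{-z/R-L},
\qquad
\Phi(w) := \sum_{i=1}^m V(w(i)),
\qquad
\mu(w) := Z^{-m} e^{-\Phi(w)},
\]
where $Z := \sum_{z\in\Z} e^{-V(z)}$. Under $\mu$, the coordinates are independent with law $\nu(z) := e^{-V(z)}/Z$.

\medskip
\noindent {\bf Metropolis Steps.}
Let
\[
\alpha_j^{\pm}(w) := \min\Big\{1,\ \frac{\mu(w\pm v_j)}{\mu(w)}\Big\}.
\]
The {\em Metropolis step} for column $j$ moves from $w$ to $w \pm v_j$ with probability $\alpha_j^\pm(w)/3$, and otherwise stays at $w$. It preserves $\mu$, since the mass that it sends from $w$ to $w+v_j$ and the mass that it sends back both equal $\frac13\min\{\mu(w),\mu(w+v_j)\}$.

\subsection{Coupling Three Steps}

Given $b_1,b_2,b_3 \in [-1,1]$ and $g_1,g_2,g_3\in[0,1]$, we draw $(\delta_1,\delta_2,\delta_3) \in \{0,\pm1\}^3$ as follows. Pick $r\in\{1,2,3\}$ uniformly, and let $p<q$ be the other two indices. Draw independent signs $s_p,s_q \in \{\pm1\}$ with means $b_p,b_q$. Then, independently of these signs, pick a row of the table
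\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
\text{probability} & \delta_p & \delta_q & \delta_r\\ \hline
(1-g_r)/2 & s_p & 0 & 0\\
(1-g_r)/2 & 0 & s_q & 0\\
g_r/2 & 0 & 0 & s_p\\
g_r/2 & s_p & s_q & -s_p
\end{array}
\end{equation}

\begin{lemma}[Coupling]\label{lem:coupling}
We always have $\delta_1+\delta_2+\delta_3 \in\{\pm1\}$. For each $\ell \in \{1,2,3\}$,
\[
\p(\delta_\ell=\pm1) = \frac{1\pm b_\ell+g_\ell}{6}.
\]
\end{lemma}

\begin{proof}
Every row sums to $s_p$ or $s_q$. Condition on $r,s_p,s_q$. Then $\delta_p$ equals $s_p$ with probability $1/2$ and is $0$ otherwise, and likewise for $\delta_q$. Also, $\delta_r$ takes each of the values $\pm 1$ with probability $g_r/2$. Splitting into the cases $\ell \neq r$ and $\ell = r$ gives
\[
\p(\delta_\ell=\pm1) = \frac23\cdot\frac12\cdot\frac{1\pm b_\ell}{2}+\frac13\cdot\frac{g_\ell}{2} = \frac{1\pm b_\ell+g_\ell}{6}. \qedhere
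\]
\end{proof}

\subsection{Formal Definition of the Process}

Sample $w_0\sim\mu$, and place three walkers at $w_0$. In round $j=1,\ldots,n$, do the following.
\begin{enumerate}
\item For each walker $\ell$, with current position $w$, set
\[
b_\ell := \alpha_j^+(w)-\alpha_j^-(w)
\qquad\text{and}\qquad
g_\ell := \max\big\{0,\ \alpha_j^+(w)+\alpha_j^-(w)-1\big\}.
\]
\item Draw $(\delta_1,\delta_2,\delta_3)$ by the rule \eqref{eq:table}. Move each walker $\ell$ by $\delta_\ell v_j$, and set $x(j) := \delta_1+\delta_2+\delta_3$.
\end{enumerate}
Write $w_j^{(\ell)}$ for the position of walker $\ell$ after round $j$. By Lemma~\ref{lem:coupling}, the output $x$ is always a coloring. Summing the moves gives
\begin{equation}\label{eq:telescope}
Ax = \sum_{\ell=1}^3 \big(w_n^{(\ell)}-w_0\big).
\end{equation}
The lemma also shows that, given the entire past, the law of $\delta_\ell$ depends only on $j$ and on the position of walker $\ell$. So each walker, viewed alone, is a (time-inhomogeneous) Markov chain.

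\subsection{Controlling the Walkers I: Safe Points}

As in \cite{BJ25}, we track the part of the potential that a single column sees.

\begin{definition}[Column weights and safe points]
The {\em weight} of column $j$ at $w \in \Z^m$ is $W_j(w) := \sum_{i\in\mathcal{C}_j} V(w(i))$. The point $w$ is {\em safe for column $j$} if $W_j(w)\leq R^2$ and $\|w\|_\infty\leq 2RL$.
\end{definition}

\begin{lemma}[Safe walkers take Metropolis steps]\label{lem:safe}
If a walker starts round $j$ at a point $w$ that is safe for column $j$, then its move has the law of the Metropolis step.
\end{lemma}

\begin{proof}
Let $\kappa := 2\cosh(1/R)-2$. By the power series of $\cosh$, we have $\kappa R^2 \leq 2\cosh(1)-2<\log 4$. The function $V$ satisfies the identity
\[
V(z+1)+V(z-1)-2V(z) = \kappa V(z).
\]
The non-zero entries of $v_j$ are $\pm1$, so summing the identity over $i \in \mathcal{C}_j$ gives
\[
\frac{\mu(w+v_j)}{\mu(w)}\cdot\frac{\mu(w-v_j)}{\mu(w)} = e^{-\kappa W_j(w)} \geq \frac14 .
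\]
By the AM-GM inequality, the two ratios sum to at least $1$. This remains true when each is capped at $1$, that is, $\alpha_j^+(w)+\alpha_j^-(w)\geq1$. Hence $g_\ell = \alpha_j^+(w)+\alpha_j^-(w)-1$, and Lemma~\ref{lem:coupling} gives $\p(\delta_\ell=\pm1)=\alpha_j^\pm(w)/3$.
\end{proof}

\subsection{Controlling the Walkers II: Most Points Are Safe}

Both conditions for safety come from one moment bound.

\begin{lemma}[Exponential moment]\label{lem:moment}
For $z\sim\nu$, we have $\E\, e^{V(z)/2}\leq 1+23/L$.
\end{lemma}

\begin{proof}
Put $u(z):=e^{|z|/R-L}$, so that $u\leq V\leq 2u$. Since $V(z)\leq2$ for $|z|\leq RL$, we have $Z\geq 2RL/e^2$. For every $t>0$, the difference $e^{-t/2}-e^{-t}$ is at most $t/2$, and is also at most $e^{-t/2} \le 1/t$. Therefore
\[
\sum_{z\in\Z}\big(e^{-V(z)/2}-e^{-V(z)}\big)
\leq \sum_{z\in\Z}\min\Big\{u(z),\frac1{u(z)}\Big\}
\leq 2\sum_{y\in\Z}e^{-|y|/R}
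\leq 2(1+2R) \leq 6R,
\]
where we substituted $y=|z|-RL$. Dividing by $Z$ gives $\E\, e^{V(z)/2}-1\leq 3e^2/L\leq 23/L$.
\end{proof}

\begin{lemma}[Unsafe points are rare]\label{lem:rare}
For each $j$, a point $w\sim\mu$ is unsafe for column $j$ with probability at most $2n^{-6}$.
\end{lemma}

\begin{proof}
For any $S\subseteq[m]$ and $t>0$, independence, Lemma~\ref{lem:moment} and Markov's inequality give
\[
\p\Big(\sum_{i\in S}V(w(i))>t\Big)\leq \exp\Big(\frac{23|S|}{L}-\frac t2\Big).
\]
With $S=\mathcal{C}_j$ and $t=R^2$, the right side is at most $n^{-24}$ by \eqref{eq:params}. With $S=\{i\}$ and $t=e^L$, it is at most $e^{6}n^{-15}\leq n^{-9}$. As $|w(i)|>2RL$ implies $V(w(i))>e^L$, the probability that $w$ is unsafe is at most $n^{-24}+mn^{-9}\leq 2n^{-6}$.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a path $(y_0,\ldots,y_n)$ in $\Z^m$ {\em good} if $y_{j-1}$ is safe for column $j$ for every $j \in [n]$. Consider the chain that starts from $\mu$ and takes the Metropolis steps for columns $1,\ldots,n$. Each of its positions has law $\mu$. So by Lemma~\ref{lem:rare}, its path is good with probability at least $1-2n^{-5}$.

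By Lemma~\ref{lem:safe}, any one of our walkers follows each good path with exactly the same probability as this chain does. Hence all three walkers follow good paths with probability at least $1-6n^{-5}$. In that case $\|w_0\|_\infty\leq 2RL$ and $\|w_n^{(\ell)}\|_\infty\leq \|w_{n-1}^{(\ell)}\|_\infty+1 \leq 2RL+1$ for each $\ell$. By \eqref{eq:telescope} and \eqref{eq:params},
\begin{equation}\label{eq:final}
\|Ax\|_\infty\leq 12RL+3 = O\big(\sqrt{kL}+L\sqrt{\log n}\big).
\end{equation}
Since $L=O(\log\log n)$, this is the claimed bound.

\medskip
\noindent {\bf Running Time.}
It remains to implement the process with fair coins and finite precision. Draw the coordinates of $w_0$ from $\nu$ conditioned on $[-2RL,2RL]$, a range of polynomial size. By Lemma~\ref{lem:rare}, this changes the law of $w_0$ by at most $2n^{-6}$ in total variation. All coordinates then stay within $2RL+n$ of zero. So the values of $V$ that we need are $e^{O(n)}$, and can be computed to any inverse polynomial accuracy in polynomial time.

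The probabilities used in round $j$ are Lipschitz functions of the differences $\Phi(w\pm v_j)-\Phi(w)$, because $t \mapsto \min\{1,e^{-t}\}$ is $1$-Lipschitz. Thus each of the $m$ initial draws and each of the $n$ rounds can be simulated in polynomial time with total variation error at most $n^{-6}$. The overall failure probability is at most $6n^{-5}+(m+n+2)n^{-6}\leq 1/n$.
\end{proof}

The inequality in \eqref{eq:final} can be checked exactly. Repeating the algorithm until it holds therefore gives a coloring that is always correct, in expected polynomial time.

\end{document}
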